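\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\makeatletter
\let\c@equation\c@subsection
\makeatother
\renewcommand{\theequation}{\thesubsection}

\newcommand{\C}{\mathsf{C}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Spectra}{\mathsf{Sp}^\Sigma}
\newcommand{\unit}{\mathsf{k}}
\newcommand{\Ch}{\mathsf{Ch}_{\unit}}
\newcommand{\SymSeq}{\mathsf{SymSeq}}
\newcommand{\capO}{\mathcal{O}}
\newcommand{\AlgO}{\mathsf{Alg}_{\capO}}
\newcommand{\LtO}{\mathsf{Lt}_{\capO}}
\newcommand{\MO}{\M_{\capO}}
\newcommand{\MOp}{\M_{\capO'}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\NN}{\mathrm{N}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
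\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\BAR}{Bar}
\DeclareMathOperator{\Tot}{Tot}

\title[Bar constructions and Quillen homology via d\'ecalage]{Bar constructions and Quillen homology via d\'ecalage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Operads encode many of the algebraic structures of homotopy theory, and each such structure has its own homology theory. Following Quillen \cite{Quillen}, homology is the left derived functor of abelianization. For algebras and left modules over an operad $\capO$ in chain complexes over $\unit$, with $\capO[\mathbf{0}]=*$ and $\capO[\mathbf{1}]=\unit$, abelianization is the indecomposables functor $I\circ_{\capO}-$, where $I$ is the unit operad. For an operad in symmetric spectra with $\capO[\mathbf{0}]=*$ and $\capO[\mathbf{1}]=S$, derived indecomposables serve as the definition of (topological) Quillen homology.

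Harper \cite[1.1]{Harper_Bar} showed that in both contexts a simplicial bar construction computes derived indecomposables. We give a short proof of his theorem, which reads as follows.

\begin{thm}[Harper]\label{thm:main}
Let $\capO\to I$ be an augmented operad, either in symmetric spectra or in unbounded chain complexes over a field $\unit$ of characteristic zero. Give $\AlgO$ (resp.\ $\LtO$) any one of the model structures of Definition \ref{defn:model}. For every $\capO$-algebra (resp.\ left $\capO$-module) $X$ such that $\BAR(\capO,\capO,X)$ is objectwise cofibrant in $\AlgO$ (resp.\ $\LtO$), there is a zig-zag of weak equivalences
\[
  I\circ^{\LL}_{\capO}X\ \simeq\ |\BAR(I,\capO,X)|,
\]
natural in $X$. In particular, when $\capO[\mathbf{0}]=*$ and $\capO[\mathbf{1}]$ is the unit object $S$ or $\unit$, the right-hand side computes the Quillen homology of $X$.
\end{thm}

The proof is a retract argument, and it is the same for spectra and chain complexes, and for algebras and left modules. The only property of cofibrant objects that it uses is Ken Brown's lemma.

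\subsection{Organization of the paper}

Section \ref{sec:preliminaries} fixes notation and the model structures. Section \ref{sec:underlying} lists three classical properties of realization in the underlying categories; their proofs, which do not involve operads, are collected in Section \ref{sec:proofs}. The argument itself is in Section \ref{sec:resolutions}. Call an augmented simplicial object $Y$ a \emph{resolution} if $|Y|\to Y_{-1}$ is a weak equivalence. The key step concerns the change of operads functor $f_*=\capO'\circ_{\capO}-$.

\begin{thm}\label{thm:key}
Let $f\colon\capO\to\capO'$ be a map of operads in either context, and let $Y$ be a resolution in $\AlgO$ (resp.\ $\LtO$) with $Y_n$ cofibrant for all $n\geq-1$. Then $f_*Y$ is a resolution.
\end{thm}

The reason is that d\'ecalage produces from \emph{any} augmented simplicial object $Z$ a resolution $DZ$ mapping to $Z$, and that $f_*Y$ is, up to weak equivalence, a retract of $Df_*Y$. Applying Theorem \ref{thm:key} to an objectwise cofibrant replacement of the bar construction gives the following form of \cite[1.10]{Harper_Bar}. Theorem \ref{thm:main} is the case $\capO'=I$.

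\begin{thm}\label{thm:change}
Let $f\colon\capO\to\capO'$ be a map of operads in either context. For every $\capO$-algebra (resp.\ left $\capO$-module) $X$ such that $\BAR(\capO,\capO,X)$ is objectwise cofibrant in $\AlgO$ (resp.\ $\LtO$), there is a natural zig-zag of weak equivalences
\[
  \LL f_*(X)\ \simeq\ |\BAR(\capO',\capO,X)|
\]
of $\capO'$-algebras (resp.\ left $\capO'$-modules).
\end{thm}

Section \ref{sec:hocolim}, which is not needed for these theorems, recovers Harper's calculation of homotopy colimits from the same construction.

\subsection{Relationship to previous work}

Earlier forms of Theorem \ref{thm:main} are due to Basterra \cite{Basterra}, for non-unital commutative $S$-algebras, and to Fresse \cite{Fresse_Koszul}, for certain left modules in non-negative chain complexes. Harper first proves that the forgetful functor commutes with homotopy colimits over $\Delta^{\op}$. This takes a transfinite induction over the cells of a cofibrant simplicial algebra, with a second induction over a filtration of each cell attachment. Later results on sifted homotopy colimits, such as those of Pavlov--Scholbach \cite[7.9]{Pavlov_Scholbach} and Marc \cite{Marc}, also rest on an analysis of cell attachments.

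For spectra there is another route. One shows that algebras form a simplicial model category whose internal realization agrees with the underlying one, and then works with Reedy cofibrant simplicial algebras; see Elmendorf--Kriz--Mandell--May \cite[VII.3.3]{EKMM} and Harper--Hess \cite[6.11]{Harper_Hess}, and compare Johnson--Noel \cite{Johnson_Noel}. Fresse \cite{Fresse_cotriple} points out that this relies on cotensors that differential graded algebras do not inherit from chain complexes. He instead constructs cosimplicial frames and identifies the realized bar resolution as a quasi-free algebra. The proof below uses no cell attachments, no simplicial enrichment or framing of algebras, and no model structure on simplicial algebras. It takes as given the model structures named in the statement, and it uses no result of \cite{Harper_Bar}.

The closest work in method is that of Rodr\'iguez Gonz\'alez \cite[5.1]{Rodriguez}. She uses Illusie's d\'ecalage \cite{Illusie} to show that realization in a simplicial descent category is left adjoint, on homotopy categories, to the constant diagram functor. Proposition \ref{prop:decalage} is the d\'ecalage step of her proof, and Section \ref{sec:hocolim} adapts her argument. Her axioms require weak equivalences and realization to be compatible with finite coproducts, which we never need to establish for algebras. That a lax monoidal realization carries algebras to algebras is also an old idea; see Quillen \cite[I.4]{Quillen_rational}, May \cite[12.2]{May}, and, for cosimplicial objects, Rodr\'iguez Gonz\'alez--Roig \cite{Rodriguez_Roig}. What we add is the retract argument that combines these two ideas to prove Theorem \ref{thm:key} directly.

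\section{Preliminaries on operads and model structures}
\label{sec:preliminaries}

Here we fix notation, which mostly follows \cite{Harper_Bar}. Write $(\C,\otimes)$ for either the category $(\Spectra,\wedge)$ of symmetric spectra of simplicial sets \cite{HSS} or the category $(\Ch,\otimes)$ of unbounded chain complexes over a field $\unit$ of characteristic zero. The \emph{weak equivalences} are the stable equivalences and the homology isomorphisms, respectively. In the category $\SymSeq$ of symmetric sequences in $\C$, weak equivalences are defined aritywise.

\subsection{Algebras, modules, and bar constructions}

An operad $\capO$ is a monoid for the circle product $\circ$ on $\SymSeq$, whose unit is $I$. A left $\capO$-module is a symmetric sequence $X$ with an action $\capO\circ X\to X$. Equivalently, it has maps
\begin{equation}\label{eq:action}
  \capO[\mathbf{t}]\otimes X[\mathbf{r}_1]\otimes\dots\otimes X[\mathbf{r}_t]
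  \longrightarrow X[\mathbf{r}],
  \qquad t\geq 0,\quad r=r_1+\dots+r_t,
\end{equation}
that are associative, unital, and equivariant. An $\capO$-algebra is a left $\capO$-module concentrated in arity $0$. To treat both at once, write $\MO$ for either the category $\AlgO$ of algebras or the category $\LtO$ of left modules. The \emph{underlying category} $\M=\M_I$ is then $\C$ or $\SymSeq$.

Let $f\colon\capO\to\capO'$ be a map of operads. Restriction $f^*\colon\MOp\to\MO$ has the left adjoint $f_*=\capO'\circ_{\capO}-$. For $X\in\MO$, the \emph{simplicial bar construction} is given by
\[
  \BAR(\capO',\capO,X)_n=\capO'\circ\capO^{\circ n}\circ X,\qquad n\geq 0.
\]
Its faces come from the right action of $\capO$ on $\capO'$, the multiplication of $\capO$, and the action on $X$. Its degeneracies insert the unit. The isomorphisms $f_*(\capO\circ V)\cong\capO'\circ V$ for $V\in\M$ give
\begin{equation}\label{eq:bar}
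  f_*\BAR(\capO,\capO,X)\cong\BAR(\capO',\capO,X).
\end{equation}

\subsection{Model structures}

The following cofibrantly generated model structures exist for every operad $\capO$. See \cite{Harper_Spectra} for spectra and \cite{Harper_Modules, Hinich} for chain complexes.

\begin{defn}\label{defn:model}
A map in $\MO$ is a weak equivalence if it is one in $\M$. For $\C=\Spectra$, the fibrations are either the aritywise positive stable fibrations or the aritywise positive flat stable fibrations; we make the same choice for all operads. For $\C=\Ch$, the fibrations are the maps that are surjective in each arity and degree.
\end{defn}

Fix a functorial cofibrant replacement $X^c\to X$ in $\MO$. On diagrams, $(-)^c$ and $f_*$ are always applied objectwise. Since $f^*$ preserves fibrations and weak equivalences, $f_*$ is a left Quillen functor. By Ken Brown's lemma \cite[1.1.12]{Hovey}, it preserves weak equivalences between cofibrant objects, and $\LL f_*(X)=f_*(X^c)$. We also use that a map in a model category is a weak equivalence if and only if it is invertible in the homotopy category \cite[1.2.10]{Hovey}.

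\section{Realization in the underlying categories}
\label{sec:underlying}

This section records what we need about realization. Let $\Delta_+$ be the simplex category $\Delta$ with the empty ordinal $[-1]$ adjoined. An \emph{augmented simplicial object} is a functor on $\Delta_+^{\op}$. For such objects the word ``objectwise'' includes degree $-1$.

\begin{defn}
Let $P^n$ be $\Sigma^\infty\Delta[n]_+$ if $\C=\Spectra$, and the normalized chain complex $\NN\unit\Delta[n]$ if $\C=\Ch$. The \emph{realization} of a simplicial object $Y$ in $\C$ is the coend
\[
  |Y|=\int^{[n]\in\Delta}Y_n\otimes P^n .
\]
Simplicial symmetric sequences are realized aritywise. If $Y$ is augmented, $|Y|$ means the realization of its restriction to $\Delta^{\op}$.
\end{defn}

Since $[0]$ is terminal in $\Delta$ and $P^0$ is the unit object, a constant simplicial object $A$ has $|A|\cong A$. We use this isomorphism as an identification.

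\begin{defn}
Let $Y$ be an augmented simplicial object in $\M$, and let $\eps_Y\colon|Y|\to Y_{-1}$ be the realization of its augmentation. We call $Y$ a \emph{resolution} if $\eps_Y$ is a weak equivalence. We call $Y$ \emph{split} if it has extra degeneracies, that is, maps $Y_n\to Y_{n+1}$ for $n\geq-1$ that satisfy the simplicial identities either all in the role of $s_{-1}$ or all in the role of $s_{n+1}$. For diagrams in $\MO$, both terms refer to the underlying diagram in $\M$.
\end{defn}

\begin{prop}\label{prop:classical}
Realization has the following properties.
\begin{itemize}
\item[(a)] It takes objectwise weak equivalences of simplicial objects in $\M$ to weak equivalences.
\item[(b)] Every split augmented simplicial object in $\M$ is a resolution.
\item[(c)] On simplicial objects in $\C$, with the objectwise tensor product, it is lax symmetric monoidal: there are natural maps
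\[
  \nabla\colon|Y|\otimes|Z|\longrightarrow|Y\otimes Z|
\]
that are associative, commutative, and unital. If $Y$ and $Z$ are constant, $\nabla$ is the identity.
\end{itemize}
\end{prop}

These are standard facts about the diagonal and the total complex. We prove them in Section \ref{sec:proofs}.

\section{Resolutions of algebras and modules over operads}
\label{sec:resolutions}

We now prove Theorems \ref{thm:key}, \ref{thm:change}, and \ref{thm:main}. We begin by lifting realization to $\MO$.

\begin{prop}\label{prop:lift}
If $Y$ is a simplicial object in $\MO$, then $|Y|$ is naturally an object of $\MO$. This lift of realization commutes with restriction along maps of operads, and it returns the given action when $Y$ is constant. In particular, $\eps_Y$ is a map in $\MO$ for every augmented simplicial object $Y$ in $\MO$.
\end{prop}

\begin{proof}
Regard $\capO[\mathbf{t}]$ as a constant simplicial object, and define the action \eqref{eq:action} by
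\[
  \capO[\mathbf{t}]\otimes\bigotimes_{i=1}^t\bigl|Y[\mathbf{r}_i]\bigr|
  \xrightarrow{\ \nabla\ }
  \Bigl|\capO[\mathbf{t}]\otimes\bigotimes_{i=1}^t Y[\mathbf{r}_i]\Bigr|
  \longrightarrow\bigl|Y[\mathbf{r}]\bigr|,
\]
where the second map realizes the action on $Y$. By Proposition \ref{prop:classical}(c), each axiom for this action is the realization of the same axiom for $Y$, precomposed with an iterate of $\nabla$. Compatibility with restriction is the naturality of $\nabla$ in $\capO[\mathbf{t}]$. For constant $Y$, the map $\nabla$ is the identity.
\end{proof}

\subsection{D\'ecalage}

Concatenation of ordinals, $[m]\star[n]=[m+n+1]$, is a functor $\Delta_+\times\Delta_+\to\Delta_+$ with unit $[-1]$. If $Y$ is an augmented simplicial object and $n\geq-1$, then $Y(-\star[n])$ is again an augmented simplicial object. It depends functorially on $[n]$, and its term in degree $-1$ is $Y_n$.

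\begin{defn}
Let $Y$ be an augmented simplicial object in $\MO$. Define an augmented simplicial object $DY$ in $\MO$, and a natural map $\lambda_Y\colon DY\to Y$, by
\[
  (DY)_n=\bigl|Y(-\star[n])\bigr|,\qquad
  (\lambda_Y)_n=\eps_{Y(-\star[n])},\qquad n\geq-1.
\]
Thus $(DY)_{-1}=|Y|$ and $(\lambda_Y)_{-1}=\eps_Y$.
\end{defn}

\begin{prop}\label{prop:decalage}
Let $Y$ be any augmented simplicial object in $\MO$.
\begin{itemize}
\item[(a)] The map $\lambda_Y$ is a weak equivalence in each degree $n\geq0$. Hence it is an objectwise weak equivalence if $Y$ is a resolution.
\item[(b)] $DY$ is a resolution.
\end{itemize}
\end{prop}

\begin{proof}
On $Y([m]\star[n])=Y_{m+n+1}$, the faces and degeneracies in the variable $m$ are those of $Y$ with index at most $m$. Those in the variable $n$ are the ones with index greater than $m$. For fixed $n\geq0$, the unused degeneracies $s_{m+1}$ therefore split $Y(-\star[n])$, and (a) follows from Proposition \ref{prop:classical}(b). Likewise, for fixed $m\geq0$, the degeneracies $s_m$ split $Y([m]\star-)$, so the maps
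\begin{equation}\label{eq:rows}
  \bigl|Y([m]\star-)\bigr|\longrightarrow Y_m,\qquad m\geq0,
\end{equation}
are weak equivalences. Since $\otimes$ preserves colimits in each variable, $\eps_{DY}$ is the map
\[
  \int^{[m],[n]\in\Delta}Y([m]\star[n])\otimes P^m\otimes P^n
  \longrightarrow\int^{[m]\in\Delta}Y_m\otimes P^m
\]
in $\M$ induced by $[-1]\to[n]$ and $P^n\to P^0$. Taking the coend over $[n]$ first identifies it with the realization, in the variable $m$, of \eqref{eq:rows}. By Proposition \ref{prop:classical}(a), it is a weak equivalence.
\end{proof}

\subsection{Change of operads preserves cofibrant resolutions}

\begin{proof}[Proof of Theorem \ref{thm:key}]
By Proposition \ref{prop:lift}, both $D$ and $\lambda$ commute with $f^*$. Let $\eta\colon Y\to f^*f_*Y$ be the unit, and let $\beta\colon f_*DY\to Df_*Y$ be adjoint to
\[
  D\eta\colon DY\longrightarrow Df^*f_*Y=f^*Df_*Y.
\]
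Then $\lambda_{f_*Y}\,\beta=f_*\lambda_Y$, since by naturality of $\lambda$ both sides are adjoint to $\eta\,\lambda_Y$. Put $W=f_*\bigl((DY)^c\bigr)$. It follows that the composite
\[
  W\longrightarrow f_*DY\xrightarrow{\ \beta\ }Df_*Y
  \xrightarrow{\ \lambda_{f_*Y}\ }f_*Y
\]
is $f_*$ applied to $(DY)^c\to DY\to Y$. By Proposition \ref{prop:decalage}(a), the latter map is objectwise a weak equivalence between cofibrant objects. So $W\to f_*Y$ is an objectwise weak equivalence, by Ken Brown's lemma.

Now consider the commutative diagram
\[
\xymatrix{
  |W|\ar[r]\ar[d]_{\eps_W} & |Df_*Y|\ar[r]\ar[d]^{\eps_{Df_*Y}} &
  |f_*Y|\ar[d]^{\eps_{f_*Y}}\\
  W_{-1}\ar[r] & (Df_*Y)_{-1}\ar[r] & f_*Y_{-1}.
}
\]
Each row composes to a weak equivalence, the top one by Proposition \ref{prop:classical}(a). In the homotopy category, the right-hand vertical map is therefore a retract of the middle one. The middle one is invertible there, by Proposition \ref{prop:decalage}(b) applied to $f_*Y$. A retract of an isomorphism is an isomorphism, so $\eps_{f_*Y}$ is a weak equivalence.
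\end{proof}

\subsection{Resolutions and simplicial bar constructions}

\begin{proof}[Proof of Theorem \ref{thm:change}]
Let $B$ be $\BAR(\capO,\capO,X)$, augmented over $B_{-1}=X$ by the action map. Inserting the unit $I\to\capO$ on the far left splits $B$ in $\M$, so $B$ is a resolution. By Proposition \ref{prop:classical}(a), so is its objectwise cofibrant replacement $B^c$, whose term in degree $-1$ is $X^c$. Using \eqref{eq:bar}, we obtain maps
\[
  \LL f_*(X)=f_*(X^c)\xleftarrow{\ \eps\ }|f_*(B^c)|
  \longrightarrow|f_*B|\cong|\BAR(\capO',\capO,X)|
\]
in $\MOp$, natural in $X$. The left-hand map is a weak equivalence by Theorem \ref{thm:key}. For $n\geq0$ the object $B_n$ is cofibrant by hypothesis, so $f_*(B_n^c)\to f_*B_n$ is a weak equivalence. Hence the right-hand map is a weak equivalence by Proposition \ref{prop:classical}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
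Apply Theorem \ref{thm:change} to the augmentation $f\colon\capO\to I$, for which $\LL f_*(X)=I\circ^{\LL}_{\capO}X$.
\end{proof}

\begin{rem}
Characteristic zero was used only for the existence of the model structures. The proof applies over any commutative ring, provided Definition \ref{defn:model} gives model structures with functorial factorizations on $\MO$ and $\MOp$. It also applies to non-$\Sigma$ operads, on dropping equivariance from \eqref{eq:action}.
\end{rem}

\section{Homotopy colimits of simplicial algebras and modules}
\label{sec:hocolim}

As a supplement, we deduce from Proposition \ref{prop:decalage} the result on which the original proof of Theorem \ref{thm:main} is based. In this section only, simplicial objects in $\MO$ carry the projective model structure, and $\hocolim$ is the derived functor of the left Quillen functor $\colim=\colim_{\Delta^{\op}}$.

\begin{thm}\label{thm:hocolim}
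For every simplicial object $Y$ in $\MO$ there is a natural zig-zag of weak equivalences $\hocolim Y\simeq|Y|$ in $\MO$.
\end{thm}

\begin{proof}
By functorial cofibrant replacement of diagrams and Proposition \ref{prop:classical}(a), it suffices to show that a projectively cofibrant $Y$, augmented over $\colim Y$, is a resolution. Let $Z\to DY$ be a projectively cofibrant replacement of the simplicial part of $DY$. The augmentation of $DY$ gives the middle map in
\[
  |Z|\longrightarrow\colim Z\longrightarrow(DY)_{-1}=|Y|
  \xrightarrow{\ \eps_Y\ }\colim Y .
\]
The first two maps compose to $|Z|\to|DY|\to(DY)_{-1}$, which is a weak equivalence by Propositions \ref{prop:classical}(a) and \ref{prop:decalage}(b). The last two compose to the colimit of $Z\to DY\to Y$, which is a weak equivalence by Proposition \ref{prop:decalage}(a) and Ken Brown's lemma. In the homotopy category the middle map thus has a left and a right inverse, so all three maps are invertible.
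\end{proof}

Applied to both $\capO$ and $I$, this shows that the forgetful functor commutes with these homotopy colimits \cite[1.6]{Harper_Bar}. Applied to the bar construction, it gives $X\simeq\hocolim\BAR(\capO,\capO,X)$ \cite[1.8]{Harper_Bar}.

\section{Proofs}
\label{sec:proofs}

It remains to verify Proposition \ref{prop:classical}. Realization and weak equivalences of symmetric sequences are aritywise, so we may assume that $\M=\C$.

\begin{proof}[Proof of Proposition \ref{prop:classical} for chain complexes]
Put $\NN_pY=Y_p/\sum_i s_iY_{p-1}$, with differential $\sum_i(-1)^id_i$. By the normalization theorem \cite[III.2.1]{Goerss_Jardine}, $\NN_pY$ is a natural direct summand of $Y_p$. The degree $p$ part of $P^n$ is the quotient of $\unit\Delta[n]_p$ by the degeneracies, and $\int^{[n]}Y_n\otimes\unit\Delta[n]_p\cong Y_p$ by the Yoneda lemma. Since coends commute with cokernels, $|Y|$ is the direct sum total complex $\Tot^{\oplus}\NN Y$.

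(a) Filter $|Y|$ by the subcomplexes $F_q$ formed by the $\NN_pY$ with $p\leq q$. Then $F_{-1}=0$, and $F_q/F_{q-1}$ is a shift of $\NN_qY$. An objectwise weak equivalence induces a weak equivalence on each summand $\NN_qY$, hence on each $F_q$ by the five lemma. It does so on $|Y|=\bigcup_qF_q$ because homology commutes with filtered colimits.

(b) Extra degeneracies take degenerate elements to degenerate elements. By the simplicial identities, the chain maps $s_{-1}$ (resp.\ $(-1)^{n+1}s_{n+1}$) then contract the complex of chain complexes
\[
  \cdots\longrightarrow\NN_1Y\longrightarrow\NN_0Y\longrightarrow Y_{-1}\longrightarrow0 .
\]
So its total complex, which is a shift of the mapping cone of $\eps_Y$, is contractible.

(c) The shuffle map $\NN Y\otimes\NN Z\to\NN(Y\otimes Z)$ of Eilenberg and Mac~Lane \cite[\S5]{Eilenberg_MacLane} is a natural chain map for simplicial modules. It is associative, commutative, and unital, and it is the identity in simplicial degree $0$. Apply it in each pair of internal degrees; by naturality it commutes with the internal differentials. Now apply $\Tot^{\oplus}$, which is a strong symmetric monoidal functor on double complexes with the usual Koszul signs.
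\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:classical} for symmetric spectra]
In each level, a simplicial symmetric spectrum $Y$ is a pointed bisimplicial set, and $|Y|$ is its diagonal \cite[IV.1]{Goerss_Jardine}. That is, the $q$-simplices of $|Y|$ are the $q$-simplices of the spectrum $Y_q$. Write $\Map$ for the simplicial mapping space. We use three facts from \cite[\S3.1]{HSS}. A map $g$ is a stable equivalence if and only if $\Map(g,E)$ is a weak equivalence for every injective $\Omega$-spectrum $E$. For such $E$, the functor $\Map(-,E)$ takes monomorphisms to Kan fibrations. Every level equivalence is a stable equivalence.

(a) Let $E$ be an injective $\Omega$-spectrum. The latching maps $L_nY\to Y_n$ are monomorphisms, because in each level and internal degree they are the inclusions of the degenerate $n$-simplices of a pointed simplicial set (of the base point, if $n=0$). So the matching maps $\Map(Y_n,E)\to\Map(L_nY,E)$ of the cosimplicial space $\Map(Y_\bullet,E)$ are Kan fibrations; in other words, it is fibrant. Its totalization is $\Map(|Y|,E)$. Totalization preserves objectwise weak equivalences between fibrant cosimplicial spaces \cite[X.5.2]{Bousfield_Kan}, and (a) follows.

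(b) In each level and internal degree, $Y$ is an augmented simplicial set with extra degeneracies, so its augmentation is a weak equivalence onto a discrete simplicial set \cite[III.5]{Goerss_Jardine}. A map of bisimplicial sets that is a weak equivalence for each value of one variable is a weak equivalence on diagonals \cite[IV.1.7]{Goerss_Jardine}. Hence $\eps_Y$ is a level equivalence.

(c) The smash product $A\wedge A'$ of symmetric spectra is built from the levels of $A$, $A'$, and $S$ by smash products and colimits of pointed simplicial sets. It is therefore formed one simplicial degree at a time, as are its associativity, commutativity, and unit isomorphisms. So the $q$-simplices of both $|Y|\wedge|Z|$ and $|Y\wedge Z|$ are the $q$-simplices of $Y_q\wedge Z_q$, naturally in $[q]$. This identification is the required map $\nabla$.
\end{proof}

\end{document}
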